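\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Kronecker function rings and vacant domains]{A dichotomy theorem for the Kronecker function rings of an integrally closed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
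Let $D$ be an integrally closed domain. We prove that $D$ has either exactly one Kronecker function ring or at least $2^{\aleph_0}$ of them. This settles, in a stronger form, the conjecture that the number of Kronecker function rings of $D$ is one or infinite. The proof rests on an affineness criterion in the Zariski-Riemann space: a nonempty inverse closed set that contains all the residually transcendental valuation rings is the full set of valuation overrings of its intersection. We also show that (a) the integrally closed overrings of a one-dimensional domain all have a unique Kronecker function ring if and only if the domain has valuative dimension at most two, and (b) uniqueness of the Kronecker function ring does not pass to localizations.
\end{abstract}

\maketitle

\section{Introduction}

We fix a field $F$, a subring $D$ of $F$ and an indeterminate $X$, and we write $\Zar(F/D)$ for the set of valuation rings of $F$ that contain $D$. For a nonempty subset $Y$ of $\Zar(F/D)$, let
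$$A(Y)=\bigcap_{V\in Y}V \quad\text{and}\quad \Kr(Y)=\bigcap_{V\in Y}V(X),$$
where $V(X)$ is the Gauss extension of $V$ to $F(X)$. We call $Y$ a {\it representation} of $D$ if $A(Y)=D$. Representations exist precisely when $D$ is integrally closed in $F$, and the rings $\Kr(Y)$ obtained from them are the {\it Kronecker function rings} of $D$. We denote the set of these rings by $\cK(F/D)$, and we say that $D$ is {\it vacant} if this set has just one member. The principal case is that in which $F$ is the quotient field of $D$. The rings in $\cK(F/D)$ are then the ones introduced by Krull \cite{Kru}, and they correspond bijectively to the e.a.b.\ star operations of finite type on $D$ \cite[Section 32]{G}. Our goal is the following theorem on how many such rings there can be.

\medskip

\noindent{\bf Main Theorem.} {\it If $D$ is integrally closed in $F$, then either $D$ has exactly one Kronecker function ring or $D$ has at least $2^{\aleph_0}$ Kronecker function rings.}

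\medskip

Kronecker function rings are B\'ezout domains that contract to $D$, and they are a standard means of bringing the ideal theory of Pr\"ufer domains to bear on arbitrary integrally closed domains; see \cite{FL} and \cite[Sections 3 and 5]{GKL} for surveys and \cite{HK} for the case of a general field $F$. Pr\"ufer domains are vacant, while normal Noetherian domains of dimension greater than one are not. The systematic study of vacant domains, along with the name, is due to Fabbri \cite{Fab}.

It has been conjectured that an integrally closed domain that is not vacant has infinitely many Kronecker function rings; see Spirito \cite[Section 6]{Spi}. This was known for a class of pseudo-valuation domains by \cite{Fab}. Spirito showed that a counterexample would have a minimal valuation overring whose complement in $\Zar(F/D)$ is quasicompact \cite[Proposition 6.1]{Spi}, and he deduced the conjecture for a further class of domains. The main theorem proves the conjecture for all integrally closed domains and excludes a countably infinite number of Kronecker function rings as well. The bound $2^{\aleph_0}$ is attained; see Example~\ref{sharp}. More precisely, Theorem~\ref{powerset} shows that the power set of an infinite set can be embedded, as an ordered set, below any Kronecker function ring other than the smallest one.

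The Kronecker function rings of $D$ correspond to the representations of $D$ that are closed in the inverse topology of $\Zar(F/D)$ (see Section 2). The problem is therefore to show that the set of valuation rings omitted by such a representation, if it is not empty, must be large. We do this by showing that it contains a valuation ring $V$ that is {\it residually transcendental over $D$}, meaning that $V/\MM_V$ is not algebraic over $D/(D\cap\MM_V)$, where $\MM_V$ is the maximal ideal of $V$. This is a consequence of the following lemma, proved in Theorem~\ref{affine}.

\medskip

\noindent{\bf Main Lemma.} {\it Let $Y$ be a nonempty inverse closed subset of $\Zar(F/D)$. If $Y$ contains every member of $\Zar(F/D)$ that is residually transcendental over $D$, then $Y=\Zar(F/A(Y))$.}

\medskip

For a Pr\"ufer domain with quotient field $F$ there are no residually transcendental valuation overrings, and the lemma reduces to a familiar property of such domains. In general, the difficulty is to construct elements of $F$ whose poles lie in a prescribed set of valuation rings, with no finiteness assumption on $D$. We use compactness of the patch topology to transfer this question to a finitely generated subring of $D$. There it becomes a question about a divisor on a projective model, which is answered by a special case of the theorem of Zariski \cite{Zar} and Fujita \cite{Fuj} on base loci of linear systems.

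The same construction gives a criterion for vacancy (Corollary~\ref{criterion}) and a source of vacant domains. Heinzer, Loper, Olberding and Toeniskoetter proved that the one-dimensional integrally closed local overrings of a two-dimensional regular local ring are vacant \cite[Corollary 4.5]{HLOT}; see also \cite{HLOT2}. We show in Theorem~\ref{dimension one} that this holds for every one-dimensional integrally closed domain of valuative dimension at most two. In the other direction, Theorem~\ref{localization} shows that every countable integrally closed domain containing $\mathbb{Q}$ is a localization of a vacant domain. Thus vacancy cannot be characterized by conditions on the individual localizations.

\section{Topological preliminaries}

This section translates questions about Kronecker function rings into questions about subsets of $\Zar(F/D)$. The results are known (see \cite{FFL, OZR}), and we give the short proofs. We write $\Zar(F)$ for the set of all valuation rings of $F$, including $F$ itself. An {\it overring} of a domain is a ring between the domain and its quotient field.

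\begin{notation} Let $R$ be a subring of $F$.
\begin{itemize}
\item For a finite subset $T$ of $F^\times$, $\cC_R(T)=\{V\in\Zar(F/R):T\subseteq\MM_V\}$.
\item For $V\in\Zar(F/R)$, $\kappa(V)=V/\MM_V$, and $\kappa_R(V)$ is the subfield of $\kappa(V)$ generated by the image of $R$.
\end{itemize}
\end{notation}

The {\it Zariski topology} on $\Zar(F)$ is generated by the sets $\{V:x\in V\}$, $x\in F$. The {\it patch topology} is generated by these sets and their complements. It is compact and Hausdorff \cite{Hoc, FFL}. Each of the conditions ``$x\in V$'' and ``$x\in\MM_V$'' defines a set that is both patch open and patch closed. In particular, $\Zar(F/D)$ is patch closed.

The {\it inverse topology} on $\Zar(F/D)$ has the sets $\cC_D(T)$ as a basis of open sets. Equivalently, its closed sets are the intersections of quasicompact Zariski open sets. We denote the inverse closure of $Y$ by $\inv(Y)$. An inverse closed set is patch closed. Since $V\subseteq W$ implies $\MM_W\subseteq\MM_V$, an inverse closed set also contains all the overrings of its members. Note that if $Y$ is nonempty and $\cC_D(T)\cap Y=\emptyset$, then $T$ is nonempty.

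\medskip

{\bf Convention.} When $D$ is said to be vacant, it is understood that $D$ is integrally closed in $F$. When no field has been specified, vacancy refers to the quotient field.

\begin{lemma}\label{dictionary}
Let $Y$ be a nonempty subset of $\Zar(F/D)$.
\begin{enumerate}
\item For $V\in\Zar(F/D)$, we have $\Kr(Y)\subseteq V(X)$ if and only if $V\in\inv(Y)$.
\item The mapping $Y\mapsto\Kr(Y)$ is an anti-isomorphism of ordered sets from the inverse closed representations of $D$ onto $\cK(F/D)$.
\item If $D$ is integrally closed in $F$, then $D$ is vacant if and only if every representation of $D$ meets every nonempty set of the form $\cC_D(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g,h\in F[X]$ with $h\ne0$. Then $g/h\in V(X)$ if and only if $h$ has a nonzero coefficient $b$ such that $g/b\in V[X]$. The set of such $V$ in $\Zar(F/D)$ is inverse closed. Hence $\Kr(Y)\subseteq V(X)$ for all $V\in\inv(Y)$.

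If $V\notin\inv(Y)$, choose $T=\{t_1,\ldots,t_n\}$ with $V\in\cC_D(T)$ and $\cC_D(T)\cap Y=\emptyset$. Let $h=t_1+t_2X+\cdots+t_nX^{n-1}$. For $U\in\Zar(F/D)$, we have $1/h\in U(X)$ exactly when $U\notin\cC_D(T)$. Thus $1/h\in\Kr(Y)\setminus V(X)$.

(2) By (1), $\Kr(Y)=\Kr(\inv(Y))$, and intersecting with $F$ gives $A(Y)=A(\inv(Y))$. So the mapping is onto. Also by (1), for nonempty inverse closed sets $Y$ and $Z$ we have $\Kr(Y)\subseteq\Kr(Z)$ if and only if $Z\subseteq Y$.

(3) Since $\Zar(F/D)$ is a representation of $D$, statement (2) and its proof show that $D$ is vacant if and only if every representation is inverse dense.
\end{proof}

\begin{lemma}\label{localize}
Let $Y$ be a nonempty inverse closed subset of $\Zar(F/D)$, and let $S\subseteq D\setminus\{0\}$ be multiplicatively closed. If $f\in A(Y\cap\Zar(F/D_S))$, then $sf\in A(Y)$ for some $s\in S$.
\end{lemma}

\begin{proof}
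If not, the sets $Y_s=\{V\in Y:sf\notin V\}$, $s\in S$, are nonempty and patch closed, and $Y_{ss'}\subseteq Y_s\cap Y_{s'}$. By compactness they have a common member $V$. Then $f\notin V_S$, although $V_S\in Y\cap\Zar(F/D_S)$.
\end{proof}

\section{Finite divisors on projective models}

The purpose of this section is to prove Theorem~\ref{poles}, which gives a sufficient condition for $\cC_D(T)$ to be the set of poles of finitely many elements of $F$. The condition is the emptiness of the following set.

\begin{notation}
Let $R$ be a subring of $F$, and let $T$ be a nonempty finite subset of $F^\times$. For $s,t\in T$, let $\cE_R(T;s,t)$ be the set of $V\in\cC_R(T)$ such that $T\subseteq tV$ and the image of $s/t$ in $\kappa(V)$ is transcendental over $\kappa_R(V)$. Let
$$\cE_R(T)=\bigcup_{s,t\in T}\cE_R(T;s,t).$$
\end{notation}

Every member of $\cE_R(T)$ is residually transcendental over $R$. The next lemma obtains such valuation rings over $D$ as patch limits of valuation rings over the finitely generated subrings of $D$. Olberding \cite[Theorem 3.2 and Lemma 4.1]{OCpt} uses patch limits in a related way to produce residually transcendental valuation rings and valuation rings of higher rank.

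\begin{lemma}\label{descent}
If $\cE_D(T)=\emptyset$, then $\cE_R(T)=\emptyset$ for some finitely generated subring $R$ of $D$.
\end{lemma}

\begin{proof}
Fix $s,t\in T$. A valuation ring $V$ of $F$ belongs to $\cE_R(T;s,t)$ if and only if
\begin{enumerate}
\item[(a)] $R\subseteq V$, $T\subseteq\MM_V$ and $t^{-1}T\subseteq V$; and
\item[(b)] for each $G\in R[X]$, either $G(s/t)\notin\MM_V$ or all the coefficients of $G$ are in $\MM_V$.
\end{enumerate}
Each individual requirement in (a) and (b) defines a patch closed set, so $\cE_R(T;s,t)$ is patch closed. The description also shows that this set decreases as $R$ increases, and that $\cE_D(T;s,t)$ is the intersection of the sets $\cE_R(T;s,t)$ as $R$ runs through the directed family of finitely generated subrings of $D$. This intersection is empty, so by compactness one of these sets is empty. As there are only finitely many pairs $s,t$, a single $R$ serves for all of them.
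\end{proof}

The next lemma is the case of the Zariski--Fujita theorem \cite{Zar, Fuj} that we need, stated over a Noetherian base. The proof is the classical one.

\begin{lemma}\label{ZF}
Let $R$ be a Noetherian ring, let $\cM$ be a projective $R$-scheme, and let $\Delta$ be an effective Cartier divisor on $\cM$ that is finite over $\Spec(R)$. Then for some $m>0$ the sheaf $\cO_\cM(m\Delta)$ is generated by finitely many global sections.
\end{lemma}

\begin{proof}
For $m>0$ there is an exact sequence
$$0\to\cO_\cM((m-1)\Delta)\to\cO_\cM(m\Delta)\to\cO_\cM(m\Delta)|_\Delta\to0.$$
Let $H_m=H^1(\cM,\cO_\cM(m\Delta))$. Since $\Delta$ is affine, the last sheaf in the sequence has no higher cohomology, and so $H_{m-1}\to H_m$ is onto. The $R$-module $H_0$ is finitely generated \cite[Theorem III.5.2]{Hart}. Therefore the kernels of the surjections $H_0\to H_m$ stabilize, and $H_{m-1}\to H_m$ is injective for large $m$. For such $m$, every global section of $\cO_\cM(m\Delta)|_\Delta$ lifts to $\cM$.

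These sections generate $\cO_\cM(m\Delta)|_\Delta$ because $\Delta$ is affine. By Nakayama's Lemma, their lifts generate $\cO_\cM(m\Delta)$ at the points of $\Delta$. At all other points the section $1$ is a generator. Finally, $H^0(\cM,\cO_\cM(m\Delta))$ is a finitely generated $R$-module.
\end{proof}

\begin{theorem}\label{poles}
Let $T$ be a nonempty finite subset of $F^\times$ such that $\cE_D(T)=\emptyset$. Then there are $f_1,\ldots,f_r\in F$ such that
$$\Zar(F/D)\setminus\cC_D(T)=\Zar(F/D[f_1,\ldots,f_r]).$$
\end{theorem}

\begin{proof}
By Lemma~\ref{descent}, there is a finitely generated, hence Noetherian, subring $R$ of $D$ with $\cE_R(T)=\emptyset$. Write $T=\{t_1,\ldots,t_n\}$, and let $B=R[T]$.

Let $\cM_0$ be the closure in $(\mathbb{P}^1_R)^n$, with its reduced structure, of the image of the $F$-valued point $(t_1,\ldots,t_n)$. Then $\cM_0$ is an integral projective $R$-scheme whose function field is the quotient field of $B$, and $\cM_0\cap\mathbb{A}^n_R=\Spec(B)$. The intersection $Z$ of $\cM_0$ with the zero section is a closed subscheme of $\cM_0$. It lies in $\Spec(B)$, where it is defined by the nonzero ideal $TB$.

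Let $\cM\to\cM_0$ be the blow-up along $Z$, and let $\Delta$ be the exceptional divisor. Then $\cM$ is an integral projective $R$-scheme with the same function field. We regard its local rings as subrings of $F$. The preimage of $\Spec(B)$ is covered by the spectra of the rings
$$B[T/t]=B[s/t:s\in T],\qquad t\in T,$$
and on $\Spec(B[T/t])$ the divisor $\Delta$ has equation $t=0$.

\medskip

{\textsc{Claim 1.}} The divisor $\Delta$ is finite over $\Spec(R)$.

\medskip

{\it Proof of Claim 1.} Let $x\in\Delta$, say $x\in\Spec(B[T/t])$. Since $s=t(s/t)$ for $s\in T$, the ring $B[T/t]/(t)$ is generated as an $R$-algebra by the classes of the elements $s/t$. Choose a valuation ring $V$ of $F$ that dominates $\cO_{\cM,x}$. Then $T\subseteq tV\subseteq\MM_V$, the residue field of $x$ embeds in $\kappa(V)$, and $\kappa_R(V)$ is the residue field of the image of $x$ in $\Spec(R)$. As $V\notin\cE_R(T)$, the residues of the elements $s/t$ are algebraic over $\kappa_R(V)$. Hence the residue field of $x$ is algebraic over that of its image.

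This holds for every $x\in\Delta$, so the fibers of $\Delta\to\Spec(R)$ are finite. A proper morphism of Noetherian schemes with finite fibers is finite \cite[Proposition 4.4.2]{EGA}. \qed

\medskip

By Claim 1 and Lemma~\ref{ZF}, there are $m>0$ and global sections $f_1,\ldots,f_r$ that generate $\cO_\cM(m\Delta)$. We view this sheaf as a subsheaf of the constant sheaf of rational functions, so that the $f_j$ are elements of $F$. The next claim finishes the proof.

\medskip

{\textsc{Claim 2.}} If $V\in\Zar(F/D)$, then $f_1,\ldots,f_r\in V$ if and only if $V\notin\cC_D(T)$.

\medskip

{\it Proof of Claim 2.} Since $R\subseteq V$ and $\cM$ is proper over $R$, there is a unique $x\in\cM$ such that $V$ dominates $\cO_{\cM,x}$. We have $x\in\Delta$ if and only if the center of $V$ on $\cM_0$ lies in $Z$, and this happens if and only if $T\subseteq\MM_V$.

If $V\notin\cC_D(T)$, then $x\notin\Delta$, so each $f_j$ is in $\cO_{\cM,x}\subseteq V$. If $V\in\cC_D(T)$, then $x\in\Delta$, and for some $t\in T$ the elements $f_j$ generate the $\cO_{\cM,x}$-module $t^{-m}\cO_{\cM,x}$. Thus $f_1V+\cdots+f_rV=t^{-m}V$. As $t\in\MM_V$, some $f_j$ is not in $V$.
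\end{proof}

\section{Inverse closed sets and their intersections}

We now apply Theorem~\ref{poles} to the question of when an inverse closed set can be recovered from its intersection. The first result is the main lemma of the introduction.

\begin{theorem}\label{affine}
Let $Y$ be a nonempty inverse closed subset of $\Zar(F/D)$ that contains every member of $\Zar(F/D)$ that is residually transcendental over $D$. Then $Y=\Zar(F/A(Y))$.
\end{theorem}

\begin{proof}
Since $D\subseteq A(Y)$, it suffices to show that if $V\in\Zar(F/D)\setminus Y$, then $A(Y)\not\subseteq V$. Choose $T$ with $V\in\cC_D(T)$ and $\cC_D(T)\cap Y=\emptyset$. No member of $\cC_D(T)$ is residually transcendental over $D$, so $\cE_D(T)=\emptyset$. The elements $f_1,\ldots,f_r$ of Theorem~\ref{poles} all lie in $A(Y)$, and one of them is not in $V$.
\end{proof}

\begin{corollary}\label{omitted}
If $\cC_D(T)$ is nonempty and disjoint from some representation of $D$, then $\cC_D(T)$ contains a valuation ring that is residually transcendental over $D$.
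\end{corollary}

\begin{proof}
The inverse closed set $Y=\Zar(F/D)\setminus\cC_D(T)$ contains a representation, so $A(Y)=D$. Hence $Y\ne\Zar(F/A(Y))$, and Theorem~\ref{affine} applies.
\end{proof}

\begin{corollary}\label{criterion}
Suppose $D$ is integrally closed in $F$. Then $D$ is vacant if and only if for each nonempty finite $T\subseteq F^\times$ with $\cC_D(T)\ne\emptyset$, there is a nonempty finite $T'\subseteq F^\times$ such that
$$\emptyset\ne\cC_D(T')\subseteq\cC_D(T)\quad\text{and}\quad\cE_D(T')=\emptyset.$$
\end{corollary}

\begin{proof}
Given $T'$, Theorem~\ref{poles} provides an element of $F\setminus D$ that lies in every member of $\Zar(F/D)$ outside $\cC_D(T')$. Thus every representation meets $\cC_D(T)$. By Lemma~\ref{dictionary}(3), the condition implies vacancy.

Conversely, if $D$ is vacant, the complement of $\cC_D(T)$, which contains $F$, is not a representation. So its intersection contains some $f\notin D$, and $T'=\{1/f\}$ has the required properties.
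\end{proof}

Both the hypothesis on residue fields in Theorem~\ref{affine} and the hypothesis of Theorem~\ref{poles} are needed, as the following example shows.

\begin{example}\label{noetherian}
Let $D$ be a normal Noetherian domain with quotient field $F$, and let $T$ be a finite set of nonzero generators of a prime ideal of height at least two. Then $\cC_D(T)$ is nonempty and contains none of the localizations of $D$ at height one primes. Hence $Y=\Zar(F/D)\setminus\cC_D(T)$ is a proper inverse closed subset with $A(Y)=D$. In particular, $D$ is not vacant.
\end{example}

The sets $\cC_D(T')$ of Corollary~\ref{criterion} are allowed to contain residually transcendental valuation rings, and the next theorem makes use of this. Recall that the {\it valuative dimension} of a domain is the supremum of the ranks of its valuation overrings. The proof that (3) implies (1) uses a pullback of the kind considered in \cite{Fab}.

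\begin{theorem}\label{dimension one}
For a one-dimensional domain $D$ with quotient field $F$, the following statements are equivalent.
\begin{enumerate}
\item The valuative dimension of $D$ is at most two.
\item $Y=\Zar(F/A(Y))$ for every nonempty inverse closed subset $Y$ of $\Zar(F/D)$.
\item Every integrally closed overring of $D$ is vacant.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) Let $V\in\Zar(F/D)\setminus Y$. We must find an element of $A(Y)$ that is not in $V$.

Assume first that $D$ is local with maximal ideal $\mm$. Choose $T$ with $V\in\cC_D(T)$ and $\cC_D(T)\cap Y=\emptyset$, and let $B=D[T]$. Since $B$ is an overring of $D$, each nonzero prime ideal of $B$ contains $\mm$. Therefore, the center on $B$ of each member of $\cC_D(T)$ contains $N=\mm B+TB$. It follows that $N$ is a maximal ideal of $B$ and that every member of $\cC_D(T)$ dominates $B_N$.

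Any finite chain of primes of $B$ is the contraction of a chain of primes of a valuation overring \cite[Corollary 19.7]{G}, so $\dim B\le2$ by (1). The nonzero primes of $B$ that are properly contained in $N$ are thus minimal over $\mm B$. There are only finitely many of these, since $B/\mm B$ is a finitely generated algebra over a field. By prime avoidance, some nonzero $g\in N$ lies in none of them. Then $NB_N$ is the radical of $gB_N$, so there is $e>0$ with $t^e\in g^2B_N$ for all $t\in T$. Let
$$T'=\{g\}\cup\{t^e:t\in T\}.$$
Then $\cC_D(T')=\cC_D(T)$, and for each $U$ in this set and each $t\in T$ we have $t^e/g\in\MM_U$. Hence $g$ is the only element of $T'$ that generates $T'U$, and the residues of the elements $s/g$, $s\in T'$, are $0$ or $1$. This proves that $\cE_D(T')=\emptyset$. Theorem~\ref{poles} now yields an element of $A(Y)$ that is not in $V$.

In general, let $\mm$ be a maximal ideal of $D$ containing $\MM_V\cap D$, so that $D_\mm\subseteq V$. The set $Y\cap\Zar(F/D_\mm)$ contains $F$ and is inverse closed in $\Zar(F/D_\mm)$. By the local case, its intersection contains some $f\notin V$. By Lemma~\ref{localize}, $sf\in A(Y)$ for some $s\in D\setminus\mm$. Since $s$ is a unit in $V$, we have $sf\notin V$.

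(2) $\Rightarrow$ (3) Let $R$ be an integrally closed overring of $D$, and let $Y$ be an inverse closed representation of $R$. Since $\Zar(F/R)$ is inverse closed in $\Zar(F/D)$, so is $Y$. Thus $Y=\Zar(F/R)$ by (2), and $R$ is vacant by Lemma~\ref{dictionary}(2).

(3) $\Rightarrow$ (1) Suppose that a valuation overring $V$ of $D$ has prime ideals $0\subsetneq Q_0\subsetneq Q_1\subsetneq Q_2$. Choose $a\in Q_1\setminus Q_0$ and $b\in Q_2\setminus Q_1$. Let $W=V_{Q_0}$ and $L=\kappa(W)$. The image $k$ of $D$ in $L$ is a field because $D$ is one-dimensional. The subring $k[\bar a,\bar b]$ of $L$ has a chain of primes of length two, so the residues $\bar a,\bar b$ are algebraically independent over $k$.

Let $R$ be the preimage in $W$ of the algebraic closure of $k$ in $L$. The preimages in $W$ of the members of $\Zar(L/k)$ form a representation of $R$, and at least one of them is in $\cC_R(\{a,b\})$. Let $Y$ consist of those preimages that are not in $\cC_R(\{a,b\})$; note that $W\in Y$. If $z\in L$ is transcendental over $k$, then $z$ is transcendental over one of the fields $k(\bar a)$, $k(\bar b)$. Some valuation ring of $L$ contains this field and has $1/z$ in its maximal ideal, and its preimage belongs to $Y$. Hence $A(Y)=R$. By Lemma~\ref{dictionary}(3), the integrally closed overring $R$ is not vacant.
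\end{proof}

\begin{remark}
A two-dimensional Noetherian domain has valuative dimension two. Theorem~\ref{dimension one} therefore shows that all of its one-dimensional integrally closed overrings are vacant. For local overrings of a regular local ring, this is \cite[Corollary 4.5]{HLOT}.
\end{remark}

\section{Localizations of vacant domains}

Corollary~\ref{criterion} only requires each nonempty inverse open set to have a well-behaved open subset. This suggests that a domain can be made vacant by adjoining a dense set of isolated points to its Zariski-Riemann space, and we carry this out in Theorem~\ref{localization}. The ring constructed there is an intersection of the type used by Heinzer and Ohm in \cite{HO2}. The following lemma, whose proof is along standard lines, supplies the new points.

\begin{lemma}\label{embedding}
Suppose $F$ is countable and contains $R$, where $R$ is $\mathbb{Z}$ or a polynomial ring $\mathbb{F}_p[u]$. Let $\pi$ be a prime element of $R$, let $B$ be a finitely generated $R$-subalgebra of $F$, and let $N$ be a maximal ideal of $B$ containing $\pi$. Then $B_N$ is dominated by a valuation ring $V$ of $F$ whose value group is a nonzero subgroup of $\mathbb{Q}$ and whose residue field is algebraic over a finite field.
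\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\pi$-adic completion of $R$, let $\Omega$ be an algebraic closure of its quotient field, and let $O$ be the integral closure of $\Lambda$ in $\Omega$. Then $O$ is a valuation ring with value group $\mathbb{Q}$ and residue field algebraic over the finite field $R/\pi R$.

Let $C$ be the quotient of the completion of $B_N$ by a minimal prime ideal. By flatness of completion, $B$ embeds in $C$. Thus $C$ is a complete Noetherian local domain that contains $\Lambda$, and its residue field $B/N$ is finite. Extend $\pi$ to a system of parameters $\pi,z_1,\ldots,z_d$ of $C$. Then $C$ is a finite extension of the formal power series ring $\Lambda[[z_1,\ldots,z_d]]$; see \cite[Section 29]{Mat}. By integrality, each nonzero $b\in B$ has a multiple $G_b$ in $C$ that is a nonzero element of this power series ring.

A nonzero power series in one variable over $\Lambda$ has only finitely many zeros in $\pi\Lambda$, by the Weierstrass Preparation Theorem. Since $\pi\Lambda$ is uncountable and $B$ is countable, we can choose $c_1,\ldots,c_d\in\pi\Lambda$, one at a time, so that $G_b(c_1,\ldots,c_d)\ne0$ for all $b\neq 0$. As $C$ is integral over the power series ring, evaluation at $(c_1,\ldots,c_d)$ extends to a homomorphism $\phi:C\to O$. This map is injective on $B$ by the choice of the $c_i$. It is local, because it sends $\pi,z_1,\ldots,z_d$ to nonunits.

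Finally, $\Omega$ is uncountable and algebraically closed, and $F$ is countable. So $\phi|_B$ extends to an embedding of $F$ in $\Omega$. We take $V$ to be the preimage of $O$.
\end{proof}

\begin{theorem}\label{localization}
Let $B$ be a countable integrally closed domain with quotient field $F$. If $B$ contains a field that is not algebraic over a finite field, then $B=D_S$ for some vacant domain $D$ and multiplicatively closed subset $S$ of $D$.
\end{theorem}

\begin{proof}
By hypothesis, $B$ contains the quotient field of a ring $R$ that is either $\mathbb{Z}$ or $\mathbb{F}_p[u]$. Let $S=R\setminus\{0\}$. Write $B=\{b_1,b_2,\ldots\}$, and let $T_1,T_2,\ldots$ be a list of all the finite subsets $T$ of $F^\times$ for which $\cC_B(T)\ne\emptyset$.

For each $n$, let $B_n=R[b_1,\ldots,b_n,T_n]$ and choose $U_n\in\cC_B(T_n)$. The elements of $S$ are units in $U_n$, so $B_n/(\MM_{U_n}\cap B_n)$ is a finitely generated $R$-algebra that is a domain containing $R$. By generic freeness, all but finitely many primes of $R$ are nonunits in it. Hence we can choose pairwise nonassociate primes $\pi_1,\pi_2,\ldots$ of $R$ such that $T_n\cup\{\pi_n\}$ lies in a maximal ideal of $B_n$. Lemma~\ref{embedding} gives valuation rings $V_n$ of $F$ with
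$$b_1,\ldots,b_n\in V_n\quad\text{and}\quad T_n\cup\{\pi_n\}\subseteq\MM_{V_n},$$
each having a rational value group and a residue field algebraic over a finite field. Define
$$D=B\cap\bigcap_{n\ge1}V_n.$$
This is an integrally closed ring containing $R$. Each $\pi_n$ is a unit in $B$ and in $V_j$ for $j\ne n$. A prime of $R$ that is not associate to any $\pi_n$ is a unit in $D$. For each $j$, the element $(\pi_1\cdots\pi_{j})^eb_j$ is in $D$ for large $e$. Therefore $D_S=B$, and $D$ has quotient field $F$.

\medskip

{\textsc{Claim.}} The only member of $\Zar(F/D)$ in which $\pi_n$ is a nonunit is $V_n$.

\medskip

{\it Proof of Claim.} (Compare \cite{HO1}.) Let $P=\MM_{V_n}\cap D$. Since $D/P$ embeds in an algebraic extension of a finite field, $P$ is a maximal ideal. Let $0\ne h\in D$. Because the value group of $V_n$ is rational, there are $e\ge1$ and $l\ge0$ such that $w=h^e/\pi_n^l$ is a unit in $V_n$. Then $w\in D\setminus P$.

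If $h\in P$, then $l\ge1$ and $h^e\in\pi_nD$. Thus $P$ is the radical of $\pi_nD$. If $g\in D$ and $g/h\in V_n$, then $w(g/h)=gh^{e-1}/\pi_n^l$ lies in $V_n$, in $B$ and in each $V_j$ with $j\ne n$, and so it lies in $D$. Thus $V_n=D_P$.

Now if $V\in\Zar(F/D)$ and $\pi_n\in\MM_V$, then $V$ has center $P$. Hence $V_n\subseteq V\ne F$, and since $V_n$ has rank one, $V=V_n$. \qed

\medskip

Since $1/\pi_n\notin D$, the claim shows that every representation of $D$ contains all the $V_n$. Suppose $V\in\cC_D(T)$. If $\MM_V\cap R\ne0$, then $\MM_V$ contains some $\pi_n$, and so $V=V_n$. If $\MM_V\cap R=0$, then $V\supseteq D_S=B$, so $T=T_n$ for some $n$. In both cases $V_n\in\cC_D(T)$. By Lemma~\ref{dictionary}(3), $D$ is vacant.
\end{proof}

\begin{example}
Apply Theorem~\ref{localization} to $B=\mathbb{Q}[x,y]_{(x,y)}$. The vacant domain $D$ is completely integrally closed, being an intersection of $B$ with rank one valuation rings. Its localization at the contraction of $(x,y)B$ is $B$, which is not vacant by Example~\ref{noetherian}.
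\end{example}

\begin{remark}
The assumption that $B$ contains a suitable field cannot be dropped. The units of $\mathbb{Z}[x]$ and of $\overline{\mathbb{F}}_p[x,y]$ are roots of unity, so neither ring is a localization of a proper subring. Neither ring is vacant.
\end{remark}

\section{Proof of Main Theorem}

By Corollary~\ref{omitted}, a representation that is not inverse dense misses an inverse open neighborhood of a residually transcendental valuation ring. To finish the proof we show that such a neighborhood has many inverse open subsets.

\begin{lemma}\label{branch}
Let $W\in\cC_D(T)$ be residually transcendental over $D$, and let $k=\kappa_D(W)$.
\begin{enumerate}
\item There are a set $I$ of cardinality $\max\{\aleph_0,|k|\}$, elements $g_i\in F^\times$ and valuation rings $V_i\in\cC_D(T)$, $i\in I$, such that $g_i\in\MM_{V_j}$ if and only if $i=j$.
\item There is $u\in F\setminus\{0,1\}$ such that $\cC_D(T\cup\{u\})$ and $\cC_D(T\cup\{u-1\})$ are nonempty and disjoint.
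\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u\in W$ whose residue $\bar u$ is transcendental over $k$, and let $I$ be the set of monic irreducible polynomials in $k[\bar u]$. This set has the stated cardinality. For $i\in I$, let $g_i\in W$ be a lift of $i$, and let $V_i$ be the preimage in $W$ of a valuation ring of $\kappa(W)$ that dominates $k[\bar u]_{(i)}$. Then $V_i$ is a valuation ring of $F$ that contains $D$, and $T\subseteq\MM_W\subseteq\MM_{V_i}$. Also, $g_i\in\MM_{V_j}$ exactly when $j$ divides $i$, that is, when $i=j$. This proves (1).

For (2), the two sets contain $V_{\bar u}$ and $V_{\bar u-1}$, respectively, and no proper ideal contains both $u$ and $u-1$.
\end{proof}

The main theorem of the introduction is contained in the following statement.

\begin{theorem}\label{powerset}
Suppose $D$ is integrally closed in $F$. Let $H_0=\Kr(\Zar(F/D))$, and let $H$ be a Kronecker function ring of $D$ with $H\ne H_0$. Then there are a prime ideal $P$ of $D$ and a set $I$ of cardinality $\max\{\aleph_0,|D/P|\}$ such that the power set of $I$ embeds, as an ordered set, in
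$$\{H'\in\cK(F/D):H_0\subseteq H'\subseteq H\}.$$
In particular, if $D$ is not vacant, then $|\cK(F/D)|\ge2^{\aleph_0}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{dictionary}(2), $H=\Kr(Y)$ for an inverse closed representation $Y\ne\Zar(F/D)$. Choose a nonempty set $\cC_D(T)$ disjoint from $Y$. By Corollary~\ref{omitted}, it contains a valuation ring $W$ that is residually transcendental over $D$. Let $P=\MM_W\cap D$, and take $I$, $g_i$ and $V_i$ as in Lemma~\ref{branch}(1). For $J\subseteq I$, let
$$Y_J=\Zar(F/D)\setminus\bigcup_{i\in J}\cC_D(T\cup\{g_i\}).$$
This set is inverse closed and contains $Y$, so it is a representation of $D$, and $H_0\subseteq\Kr(Y_J)\subseteq H$. Moreover, $V_i\in Y_J$ if and only if $i\notin J$. Therefore, $Y_{J'}\subseteq Y_J$ if and only if $J\subseteq J'$. By Lemma~\ref{dictionary}(2), $J\mapsto\Kr(Y_J)$ is the desired embedding.
\end{proof}

In many cases the theorem determines the number of Kronecker function rings exactly.

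\begin{corollary}\label{exact}
Suppose $D$ is integrally closed in $F$ and is not vacant. If $F$ is countable, or if $D$ contains a field of the same cardinality as $F$, then $|\cK(F/D)|=2^{|F|}$.
\end{corollary}

\begin{proof}
The field $F$ is infinite, since otherwise $\Zar(F/D)=\{F\}$. In both cases the set $I$ of Theorem~\ref{powerset} has cardinality $|F|$, because a subfield of $D$ embeds in $D/P$. On the other hand, $F(X)$ has only $2^{|F|}$ subsets.
\end{proof}

\begin{example}\label{sharp}
Let $k$ be a field of infinite cardinality $\lambda$. By Example~\ref{noetherian} and Corollary~\ref{exact}, $k[x,y]$ has exactly $2^\lambda$ Kronecker function rings. Taking $\lambda=\aleph_0$ shows that the bound in the main theorem is best possible.
\end{example}

We close with two conditions for vacancy that refer only to the space of valuation rings.

\begin{corollary}
Suppose $D$ is integrally closed in $F$. If $\Zar(F/D)$ has fewer than $2^{\aleph_0}$ members, or is Noetherian in the Zariski topology, then $D$ is vacant.
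\end{corollary}

\begin{proof}
Suppose that a nonempty set $\cC_D(T)$ is disjoint from a representation $Y$. By Corollary~\ref{omitted} and Lemma~\ref{branch}(2), it contains two disjoint nonempty sets of the same form, and these are again disjoint from $Y$. Iterating, we obtain an infinite binary tree of nonempty sets that are closed in both the Zariski and patch topologies. Each branch is a strictly descending chain, so $\Zar(F/D)$ is not Noetherian. By patch compactness each branch has nonempty intersection, and different branches have disjoint intersections. Hence $|\Zar(F/D)|\ge2^{\aleph_0}$. Lemma~\ref{dictionary}(3) now gives the corollary.
\end{proof}

\end{document}
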